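\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ida}{\mathfrak{a}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}
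\newtheorem{oss}[teor]{Remark}

\title[Class groups of Noetherian local domains]{The class groups of Noetherian normal local domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an abelian group and, for a prime $\ell$, let $r_\ell(G)$ be the dimension of its $\ell$-torsion subgroup. We prove that $G$ is the divisor class group of a Noetherian normal local domain if and only if the $r_\ell(G)$ have a common finite bound once a single prime is left out; the domain can then be chosen of dimension $2$. The same holds for semilocal domains, with one exceptional prime for each maximal ideal. To construct the domains, we extend Heitmann's theorem on completions of unique factorization domains to arbitrary subgroups of the class group of a complete ring, under Serre's condition $(S_2)$ and a cardinality hypothesis.
\end{abstract}

\maketitle

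\section{Introduction}
The \emph{divisor class group} $\Cl(R)$ of a Krull domain $R$ measures how far $R$ is from having unique factorization. In 1966, L. Claborn proved that every abelian group is the class group of a Dedekind domain \cite{claborn}; another construction was given by Leedham-Green \cite{leedham}. For local rings the problem is of a different nature, since a local Dedekind domain has trivial class group, and nontrivial classes can only come from singularities. Chouinard used semigroup rings to show that every abelian group is the class group of a local Krull domain, which need not be Noetherian \cite{chouinard}. As far as we know, the groups that occur for \emph{Noetherian} local domains have not been determined.

Much of what is known in the Noetherian case concerns the injection of $\Cl(R)$ into the class group of the completion $T$ of $R$. When $T$ is normal and two-dimensional, $\Cl(T)$ can be studied on a resolution of singularities \cite{mumford,lipman69}. Srinivas asked which subgroups of $\Cl(T)$ come from local rings of algebraic varieties \cite{srinivas}; see \cite{brevik} for the case of rational double points. Outside the geometric setting, the closest result to ours is Heitmann's theorem that the trivial subgroup always occurs: a complete local ring of depth at least $2$ in which no nonzero element of the prime ring is a zerodivisor is the completion of a unique factorization domain \cite{heitmann93}.

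In this paper, we determine the class groups of all Noetherian normal local domains, and more generally of the semilocal ones. An abelian group $G$ occurs, with residue characteristics $p_1,\ldots,p_n$, exactly when the dimension of the $\ell$-torsion of $G$ has a finite bound as $\ell$ ranges over the primes different from $p_1,\ldots,p_n$ (Theorem \ref{teor:main}). Thus the local analogue of Claborn's theorem is false for Noetherian rings, but it holds for finitely generated groups, for torsion-free groups and for $p$-groups.

Section \ref{sect:torsion} proves that the condition is necessary. No excellence hypothesis is made, so the completion need not be normal, reduced or equidimensional. In Section \ref{sect:admissible} we study subfields $F$ of the total quotient ring of a complete ring $T$ on which the height-one localizations of $T$ induce valuation rings. We use them in Section \ref{sect:subgroups} to realize a prescribed subgroup of $\Cl(T)$ as the class group of a Noetherian ring $F\cap T$ (Theorem \ref{teor:subgroups}). The scheme of this construction, in which transcendental elements are adjoined until every finitely generated ideal is contracted from $T$, is Heitmann's \cite{heitmann93,heitmann94}; what we add is the control of divisor classes. Section \ref{sect:classification} exhibits complete rings with large enough class groups and concludes the proof.

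\section{Preliminaries and notation}
\subsection{Abelian groups}\label{sect:groups}
The letter $\ell$ always denotes a prime number. If $G$ is an abelian group, we write $G[\ell]$ for the kernel of multiplication by $\ell$, and we set
\begin{equation*}
r_\ell(G):=\dim_{\F_\ell}G[\ell],\qquad r_0(G):=\dim_\Q(G\otimes\Q).
\end{equation*}
These cardinals do not change on passing to the divisible hull, and they classify divisible groups \cite[\S\S 23--24]{fuchs}. Hence $G$ embeds in a divisible group $E$ whenever $r_0(G)\leq r_0(E)$ and $r_\ell(G)\leq r_\ell(E)$ for all $\ell$.

\subsection{Divisors}\label{sect:divisors}
An element of a ring is \emph{regular} if it is not a zerodivisor. We denote by $Q(T)$ the total quotient ring of $T$, and by $k(P)$ the residue field at a prime $P$.

Let $T$ be a Noetherian ring satisfying Serre's condition $(S_2)$, and let $X^1(T)$ be the set of its primes of height $1$. The ring $Q(T)$ is Artinian, and the associated primes of $T/aT$ have height $1$ for every regular $a$. Consequently, for $q\in Q(T)$,
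\begin{equation}\label{eq:S2}
q\in T\iff q\in T_P\text{ for every }P\in X^1(T).
\end{equation}
Here and below, an element of $Q(T)$ is compared with $T_P$ through the natural map $Q(T)\to Q(T_P)$.

A \emph{divisor} of $T$ is an element of the group
\begin{equation*}
\Div(T):=\bigoplus_{P\in X^1(T)}Q(T_P)^\times/T_P^\times,
\end{equation*}
which we write additively. A divisor $D$ is given by \emph{local equations} $\delta_P$. Its \emph{support} is the finite set of the $P$ such that $\delta_P\notin T_P^\times$, and $D$ is \emph{effective} if $\delta_P\in T_P$ for all $P$. Each $q\in Q(T)^\times$ defines a divisor $\dv(q)$, and we set
\begin{equation*}
\Cl(T):=\Div(T)/\dv(Q(T)^\times).
\end{equation*}
For a normal domain, this is the usual class group; in general, it is the group of almost Cartier divisor classes, as in \cite{hartshorne}. The class group of a finite product of rings is the direct sum of the class groups of the factors.

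If $D$ is effective, let $I_D$ be the ideal of the $a\in T$ that lie in $\delta_PT_P$ for every $P$. It is an intersection of $P$-primary ideals, one for each $P\in\supp D$. Hence it contains a regular element, and $I_DT_P=\delta_PT_P$ for every $P\in X^1(T)$. Every class contains an effective divisor: a divisor becomes effective after adding $\dv(a)$, where $a$ is a regular element lying in a high power of each prime of its support.

We refer to \cite{fossum} for the basic theory of Krull domains. In particular, every divisorial ideal of a Krull domain is an intersection of two principal fractional ideals.

\subsection{\'Etale covers}
For a Noetherian scheme $X$, let $h_\ell(X)$ be the $\F_\ell$-dimension of the group $H^1(X,\Z/\ell)$ of \'etale $\Z/\ell$-torsors on $X$. If $X$ is a scheme over a strictly Henselian local ring in which $\ell$ is invertible, the Kummer sequence gives an exact sequence
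\begin{equation}\label{eq:kummer}
0\to\mathcal{O}(X)^\times/\mathcal{O}(X)^{\times\ell}\to H^1(X,\Z/\ell)\to\Pic(X)[\ell]\to 0.
\end{equation}
We shall use the following classical results.
\begin{enumerate}[(E1)]
\item\label{E:descent} Let $X'\to X$ be finite and surjective, and let $Y\to X$ be finite \'etale. A section of $Y$ over $X'$ whose two pullbacks to $X'\times_XX'$ agree comes from a section over $X$ \cite[IX, \S 3]{sga1}.
\item\label{E:purity} If $U$ is a nonempty open subset of a normal integral scheme $X$, the map $H^1(X,\Z/\ell)\to H^1(U,\Z/\ell)$ is injective. It is bijective if $X$ is regular and $X\setminus U$ has codimension at least $2$ (Zariski--Nagata purity, \cite[X, \S 3]{sga1}).
\item\label{E:conn} If $S$ is a complete Noetherian local domain of dimension $d\geq2$ and $x_1,\ldots,x_{d-2}$ are nonunits, the punctured spectrum of $S/(x_1,\ldots,x_{d-2})$ is connected \cite[XIII, Th\'eor\`eme 2.1]{sga2}.
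\item\label{E:proper} Let $Y$ be connected and proper over a complete Noetherian local ring with separably closed residue field. Then $\pi_1(Y)$ coincides with the fundamental group of the closed fibre, and it is topologically finitely generated \cite[X, Th\'eor\`emes 2.1 and 2.9]{sga1}. In particular, $h_\ell(Y)$ is bounded independently of $\ell$.
\end{enumerate}
We also use that the integral closure of a complete Noetherian local domain in a finite extension of its quotient field is a finite module and a complete local domain, and that complete Noetherian local rings are catenary and have open regular locus. The regular locus of $\Spec(S)$ is denoted by $\Reg(S)$.

\section{A bound on the torsion}\label{sect:torsion}
Throughout this section, $p$ is a prime number or $0$. We say that a quantity depending on $\ell$ is \emph{bounded} if it has a finite upper bound valid for all $\ell\neq p$.

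The class group of a normal local domain need not inject into the class group of the normalization of its completion. The first lemma controls what is lost. It is important that the constant does not depend on the open set.

\begin{lemma}\label{lemma:descent}
Let $X'\to X$ be a finite surjective morphism of Noetherian schemes, and let $c$ be the number of irreducible components of $X'\times_XX'$. If $W\subseteq X$ is open and $W'$ is its inverse image, then $h_\ell(W)\leq h_\ell(W')+c$ for every $\ell$.
\end{lemma}
\begin{proof}
For each class in the kernel of $H^1(W,\Z/\ell)\to H^1(W',\Z/\ell)$, choose a torsor representing it and a section over $W'$. The two pullbacks of this section to $W'\times_WW'$ differ by a locally constant function with values in $\Z/\ell$. If two classes give the same function, then their difference has a section over $W$ by \ref{E:descent}, so they are equal.

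The scheme $W'\times_WW'$ is open in $X'\times_XX'$, and thus it has at most $c$ connected components. Therefore the kernel has at most $\ell^c$ elements.
\end{proof}

In dimension $2$, the next proof is the usual computation on a resolution (compare \cite{mumford,lipman69}).

\begin{prop}\label{prop:complete}
Let $(S,\m)$ be a complete Noetherian normal local domain of dimension $d\geq2$, whose residue field is separably closed of characteristic $p$. Then $h_\ell(\Reg(S)\setminus\{\m\})$ is bounded.
\end{prop}
\begin{proof}
Let $U:=\Reg(S)\setminus\{\m\}$, and let $\ell\neq p$.

Suppose first that $d=2$, so that $U$ is the punctured spectrum of $S$. Then $\mathcal{O}(U)=S$, and $S^\times$ is $\ell$-divisible by Hensel's lemma. By \eqref{eq:kummer}, $h_\ell(U)=r_\ell(\Pic(U))$. By \cite{lipman78}, there is a proper birational morphism $Y\to\Spec(S)$ with $Y$ regular and integral; it is an isomorphism over $U$. The restriction $\Pic(Y)\to\Pic(U)$ is surjective, and its kernel $\Lambda$ is generated by the classes of the exceptional curves, say $e$ in number. From the exact sequence
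\begin{equation*}
\Pic(Y)[\ell]\longrightarrow\Pic(U)[\ell]\longrightarrow\Lambda/\ell\Lambda
\end{equation*}
and from \eqref{eq:kummer}, we get $h_\ell(U)\leq h_\ell(Y)+e$. This is bounded by \ref{E:proper}.

Let now $d$ be arbitrary. The singular locus of $S$ has dimension at most $d-2$. By prime avoidance, we can choose part of a system of parameters $x_1,\ldots,x_{d-2}$ such that the punctured spectrum $V$ of $S/(x_1,\ldots,x_{d-2})$ is contained in $U$.

We claim that $H^1(U,\Z/\ell)\to H^1(V,\Z/\ell)$ is injective. A nontrivial torsor on $U$ is connected, since $\ell$ is prime, and normal; hence it is integral. Let $S'$ be the integral closure of $S$ in its function field. Then $S'$ is a complete local domain of dimension $d$, and the torsor is the inverse image of $U$ in $\Spec(S')$. Its restriction to $V$ is the punctured spectrum of $S'/(x_1,\ldots,x_{d-2})S'$, which is connected by \ref{E:conn}. So the restriction is nontrivial, and the claim holds.

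Since $S$ is a catenary domain, all irreducible components of the spectrum of $S/(x_1,\ldots,x_{d-2})$ have dimension $2$. Their normalizations are spectra of rings to which the first part of the proof applies. By Lemma \ref{lemma:descent}, $h_\ell(V)$ is bounded, and so is $h_\ell(U)$.
\end{proof}

\begin{teor}\label{teor:bound}
Let $R$ be a Noetherian normal local domain with residue field of characteristic $p$. There is an integer $N$ such that $r_\ell(\Cl(R))\leq N$ for every $\ell\neq p$.
\end{teor}
\begin{proof}
We can suppose that $\dim(R)\geq2$, since otherwise $\Cl(R)=0$. Let $T$ be the completion of a strict Henselization of $R$; it is faithfully flat over $R$, and its residue field is separably closed. Let $\q_1,\ldots,\q_s$ be the minimal primes of $T$, let $(S_i,\m_i)$ be the normalization of $T/\q_i$, and set $U_i:=\Reg(S_i)\setminus\{\m_i\}$. For every prime $P\supseteq\q_i$, we have
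\begin{equation}\label{eq:depth}
\depth(T_P)\leq\dim(T_P/\q_iT_P)
\end{equation}
by \cite[Theorem 17.2]{matsumura}. Since $\depth(T)\geq 2$, each $S_i$ has dimension at least $2$. Let $c$ be the constant of Lemma \ref{lemma:descent} for the morphism $\coprod_i\Spec(S_i)\to\Spec(T)$. By Proposition \ref{prop:complete}, it is enough to prove that
\begin{equation}\label{eq:goal}
\dim_{\F_\ell}H\leq c+h_\ell(U_1)+\cdots+h_\ell(U_s)
\end{equation}
for every $\ell\neq p$ and every finite subgroup $H$ of $\Cl(R)[\ell]$.

There is a nonempty closed set $Z\subseteq\Spec(R)$, of codimension at least $2$, such that all classes of $H$ are locally principal on $U:=\Spec(R)\setminus Z$; thus $H\subseteq\Pic(U)$. Let $W$ and $W_i$ be the inverse images of $U$ in $\Spec(T)$ and in $\Spec(S_i)$.

The map $\Pic(U)\to\Pic(W)$ is injective. Indeed, if a line bundle $L$ on $U$ becomes trivial on $W$, flat base change gives
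\begin{equation*}
\Gamma(U,L)\otimes_RT\simeq\mathcal{O}(W)=\mathcal{O}(U)\otimes_RT=T,
\end{equation*}
so the divisorial module $\Gamma(U,L)$ is free and $L$ is trivial. By \eqref{eq:kummer} and Lemma \ref{lemma:descent},
\begin{equation*}
\dim_{\F_\ell}H\leq h_\ell(W)\leq c+h_\ell(W_1)+\cdots+h_\ell(W_s).
\end{equation*}

Since $R$ is normal, the ideal of $Z$ contains a regular sequence $a,b$, which remains regular on $T$. Let $P'$ be a prime of $S_i$ of height at most $1$, and let $P$ be its contraction to $T$. As $T/\q_i\subseteq S_i$ is a finite extension of catenary local domains, $P/\q_i$ has height at most $1$. By \eqref{eq:depth}, $P$ cannot contain both $a$ and $b$, and so $P'\in W_i$. Hence the complement of $W_i$ has codimension at least $2$, and \ref{E:purity} gives
\begin{equation*}
h_\ell(W_i)\leq h_\ell(W_i\cap U_i)=h_\ell(U_i).
\end{equation*}
This proves \eqref{eq:goal}.
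\end{proof}

\begin{oss}
If $R$ is excellent, the finiteness of each single group $\Cl(R)[\ell]$, for $\ell\neq p$, also follows from Gabber's finiteness theorem \cite{ilo}.
\end{oss}

\section{Admissible subfields}\label{sect:admissible}
In this section and in the next one, $T$ is a product of finitely many (at least one) complete Noetherian local rings, and we suppose that:
\begin{enumerate}[(T1)]
\item\label{T:S2} every factor satisfies $(S_2)$ and has dimension at least $2$;
\item\label{T:prime} every nonzero element of the prime ring of $T$ is regular;
\item\label{T:card} the residue field of every factor has cardinality $\kappa:=|T|$.
\end{enumerate}
The cardinal $\kappa$ is uncountable, as $T$ is complete and has positive dimension. We denote by $\NN$ the Jacobson radical of $T$; it is not contained in any prime of height at most $1$. We also fix a subgroup $H$ of $\Cl(T)$.

All our generic choices are made through the following avoidance lemma.

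\begin{lemma}\label{lemma:avoid}
Let $J$ be an ideal of $T$. Consider a family of fewer than $\kappa$ triples $(P_i,\varphi_i,\sigma_i)$, where $P_i\in\Spec(T)$, $\varphi_i\colon J\to k(P_i)$ is a nonzero $T$-linear map and $\sigma_i\in k(P_i)$. Then there is $j\in J$ such that $\varphi_i(j)\neq\sigma_i$ for every $i$.
\end{lemma}
\begin{proof}
By \ref{T:card}, there is a set $\Sigma\subseteq T$ of cardinality $\kappa$ such that the difference of any two distinct elements of $\Sigma$ is a unit; thus $\Sigma$ injects into every $k(P_i)$. Let $j_1,\ldots,j_m$ generate $J$, and set $j(s):=sj_1+s^2j_2+\cdots+s^mj_m$ for $s\in\Sigma$. Then $\varphi_i(j(s))-\sigma_i$ is a nonconstant polynomial in the image of $s$. Each triple therefore excludes at most $m$ values of $s$, and some value remains.
\end{proof}

\begin{cor}\label{cor:moving}
Let $\mathcal{S}$ be a subset of $X^1(T)$ of cardinality less than $\kappa$. Every class $h\in\Cl(T)$ contains an effective divisor whose support is disjoint from $\mathcal{S}$.
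\end{cor}
\begin{proof}
Let $D$ be an effective divisor of class $-h$. If $P$ belongs to $\mathcal{S}$ or is a minimal prime, then $I_D\otimes_Tk(P)\simeq k(P)$. By Lemma \ref{lemma:avoid}, some $a\in I_D$ has nonzero image in all these spaces. Then $a$ is regular, and $\dv(a)-D$ has the required properties.
\end{proof}

\begin{defin}
An \emph{admissible pair} $(F,\DD)$ consists of a subfield $F$ of $Q(T)$ and a set $\DD$ of nonzero effective divisors of $T$ such that:
\begin{enumerate}
\item the supports of the members of $\DD$ are pairwise disjoint;
\item the class of every member of $\DD$ lies in $H$;
\item for every $f\in F^\times$, $\dv(f)$ is a $\Z$-linear combination of members of $\DD$.
\end{enumerate}
The \emph{size} of the pair is $\max\{\aleph_0,|F|,|\DD|\}$. An \emph{extension} of $(F,\DD)$ is an admissible pair $(F',\DD')$ with $F\subseteq F'$ and $\DD\subseteq\DD'$.
\end{defin}

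The union of a chain of extensions is again admissible. We write $\supp\DD$ for the union of the supports of the members of $\DD$, and $v_D(f)$ for the coefficient of $D\in\DD$ in $\dv(f)$.

If $P\in\supp D$ and $\delta$ is a local equation of $D$ at $P$, then $\delta$ is a regular nonunit of $T_P$, and $f\in\delta^{v_D(f)}T_P^\times$ for every $f\in F^\times$. Therefore
\begin{equation*}
V_D:=\{f\in F\mid f\in T_P\}=\{0\}\cup\{f\in F^\times\mid v_D(f)\geq0\}
\end{equation*}
is a valuation ring of $F$ (possibly $F$ itself). It is dominated by $T_P$, and it does not depend on the choice of $P$ in $\supp D$. If instead $P\in X^1(T)\setminus\supp\DD$, then $F^\times\subseteq T_P^\times$. By \eqref{eq:S2},
\begin{equation}\label{eq:intersection}
F\cap T=\{f\in F\mid f\in V_D\text{ for every }D\in\DD\}.
\end{equation}

The next proposition is the only way in which we shall enlarge a field. It extends each $V_D$ by one and the same Gauss valuation at all points of $\supp D$, so that no member of $\DD$ has to be split.

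\begin{prop}\label{prop:adjoin}
Let $(F,\DD)$ be an admissible pair of size less than $\kappa$. Let $t\in T$, and let $J$ be an ideal of $T$ containing a regular element. Suppose that for every $D\in\DD$ there are $a_D\in F^\times$ and $b_D\in F$ such that
\begin{equation*}
JT_P=a_DT_P\quad\text{and}\quad t-b_D\in a_DT_P\qquad\text{for all }P\in\supp D.
\end{equation*}
Then there are a regular element $u\in t+J$ and an extension $(F(u),\DD')$, of the same size, such that:
\begin{enumerate}[(a)]
\item\label{adjoin:unit} $(u-b_D)/a_D\in T_P^\times$ for every $D\in\DD$ and every $P\in\supp D$;
\item\label{adjoin:div} the part of $\dv(u)$ supported outside $\supp\DD$ is zero or is a member of $\DD'$.
\end{enumerate}
\end{prop}
\begin{proof}
For $j\in J$, set $u:=t+j$ and $u_D:=(u-b_D)/a_D$; note that $u_D\in T_P$ for $P\in\supp D$. We want to choose $j$ so that:
\begin{itemize}
\item for every minimal prime $\q$, the image of $u$ in $k(\q)$ is transcendental over $F$;
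\item for every $D\in\DD$ and every $P\in\supp D$, the image of $u_D$ in $k(P)$ is transcendental over the residue field of $V_D$.
\end{itemize}
The natural map $J\to k(\q)$ is nonzero because $J$ contains a regular element. The map $J\to k(P)$ sending $j$ to the residue of $j/a_D$ is nonzero because $JT_P=a_DT_P$. The total number of values that these maps must avoid is at most the size of $(F,\DD)$. Hence $j$ exists by Lemma \ref{lemma:avoid}, and \ref{adjoin:unit} holds.

By the first condition, if $g\in F[X]$ is nonzero then $g(u)$ lies in no prime ideal of $Q(T)$. Thus $u$ is regular and transcendental over $F$, and $F(u)$ is a subfield of $Q(T)$.

We compute $\dv(g(u))$. Given $D\in\DD$, write
\begin{equation*}
g(a_DX+b_D)=c_D\,g_D(X),
\end{equation*}
where $c_D\in F^\times$ and $g_D\in V_D[X]$ has at least one unit coefficient. By the second condition, $g_D(u_D)\in T_P^\times$ for every $P\in\supp D$. Since $g(u)=c_Dg_D(u_D)$, the part of $\dv(g(u))$ supported on $\supp D$ is $v_D(c_D)D$. It follows that
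\begin{equation*}
\dv(g(u))=\sum_{D\in\DD}v_D(c_D)D+E_g,
\end{equation*}
where the sum is finite and $E_g$ is supported outside $\supp\DD$. In particular, the class of $E_g$ lies in $H$.

If $P\in X^1(T)\setminus\supp\DD$, then $F[u]\subseteq T_P$. So $E_g$ is effective. Moreover, if $g$ and $g'$ are distinct monic irreducible polynomials, then they are comaximal in $F[X]$, and hence $E_g$ and $E_{g'}$ have disjoint supports. Let $\DD'$ be obtained from $\DD$ by adding the nonzero $E_g$, for $g$ monic and irreducible. The group $F(u)^\times$ is generated by $F^\times$ and by the corresponding elements $g(u)$; thus $(F(u),\DD')$ is admissible, and it has the same size as $(F,\DD)$. Taking $g=X$ gives \ref{adjoin:div}.
\end{proof}

We apply this in two ways: to solve linear equations, and to introduce new divisor classes.

\begin{lemma}\label{lemma:close}
Let $(F,\DD)$ be an admissible pair of size less than $\kappa$, and let $c,x_1,\ldots,x_m\in F\cap T$ be such that $c\in(x_1,\ldots,x_m)T$. There is an extension $(F',\DD')$, of the same size, such that $c\in(x_1,\ldots,x_m)(F'\cap T)$.
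\end{lemma}
\begin{proof}
We can suppose that the $x_i$ are nonzero, and hence regular. We use induction on $m$. If $m=1$, then $c/x_1\in F\cap T$ and no extension is needed.

Let $m\geq2$, write $c=x_1t_1+\cdots+x_mt_m$ with $t_i\in T$, and set
\begin{equation*}
I:=(x_1,\ldots,x_{m-1})T,\qquad J:=(I:_Tx_m).
\end{equation*}
The ideal $J$ contains the regular element $x_1$. We check the hypothesis of Proposition \ref{prop:adjoin} for $t:=t_m$. Given $D\in\DD$, choose $i<m$ with $v_D(x_i)$ minimal; then $IT_P=x_iT_P$ for every $P\in\supp D$. If $v_D(x_i)\leq v_D(x_m)$, then $JT_P=T_P$, and we take $a_D:=1$ and $b_D:=0$. Otherwise, $JT_P=(x_i/x_m)T_P$ and
\begin{equation*}
t_m-\frac{c}{x_m}=-\frac{x_1t_1+\cdots+x_{m-1}t_{m-1}}{x_m}\in\frac{x_i}{x_m}T_P,
\end{equation*}
so we take $a_D:=x_i/x_m$ and $b_D:=c/x_m$.

We obtain an extension $(F(u),\DD_1)$ with $u\in t_m+J$. The element $c-x_mu$ lies in $F(u)\cap I$, and we conclude by applying the inductive hypothesis to it.
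\end{proof}

\begin{lemma}\label{lemma:class}
Let $(F,\DD)$ be an admissible pair of size less than $\kappa$, and let $h\in H$ be nonzero. There are an extension $(F',\DD')$ of the same size, an effective divisor $D$ of class $h$, and elements $u,u'\in F'\cap T$ such that $(u,u')T_P=I_DT_P$ for every $P\in X^1(T)$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:moving}, there are effective divisors $D$ and $D^*$, of classes $h$ and $-h$, whose supports are disjoint from each other and from $\supp\DD$. They are nonzero because $h\neq0$. By \eqref{eq:S2}, $D+D^*=\dv(w)$ for a regular element $w\in T$.

Apply Proposition \ref{prop:adjoin} with $t:=w$ and $J:=w\NN$, taking $a_E:=1$ and $b_E:=0$ for all $E\in\DD$. We get an extension with field $F(u)$, where $u\in w(1+\NN)$. Thus $\dv(u)=D+D^*$, and by \ref{adjoin:div} this divisor is one of the members added to $\DD$. Replace it by the two divisors $D$ and $D^*$. Since their classes lie in $H$, the result is still an extension $(F(u),\DD_1)$ of $(F,\DD)$.

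Now apply Proposition \ref{prop:adjoin} to $(F(u),\DD_1)$, with $t:=0$ and $J:=I_D$. Here we take $a_D:=u$, we take $a_E:=1$ for the other $E\in\DD_1$, and we take all the $b_E$ equal to $0$. We get an extension whose field contains an element $u'\in I_D$ that, by \ref{adjoin:unit}, is a unit at every prime of $\supp D^*$. At these primes $u'$ generates $I_DT_P=T_P$, and at all other primes of height $1$ the ideal $I_DT_P$ is generated by $u$.
\end{proof}

\section{Subgroups of the class group of a complete ring}\label{sect:subgroups}
Let $R$ be a Noetherian normal semilocal domain whose completion, with respect to the Jacobson radical, is $T$. By flatness, every $P\in X^1(T)$ contracts to a prime of $R$ of height at most $1$. So, if $\ida$ is a nonzero fractional ideal of $R$, each $\ida T_P$ is generated by a unit of $Q(T_P)$. These generators are the local equations of a divisor $\dv_T(\ida)$, which depends only on the divisorial closure of $\ida$. We obtain a homomorphism $\Cl(R)\to\Cl(T)$.

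\begin{lemma}\label{lemma:injective}
The homomorphism $\Cl(R)\to\Cl(T)$ is injective.
\end{lemma}
\begin{proof}
Let $\ida=xR\cap yR$ be a divisorial ideal, and suppose that $\dv_T(\ida)=\dv(q)$. By flatness, $\ida T=xT\cap yT$. By \eqref{eq:S2}, an element of $Q(T)$ lies in this intersection if and only if it lies in $xT_P\cap yT_P=qT_P$ for all $P\in X^1(T)$, that is, if and only if it lies in $qT$. Hence $\ida\otimes_RT\simeq T$. By faithful flatness $\ida$ is invertible, and since $R$ is semilocal it is principal.
\end{proof}

\begin{teor}\label{teor:subgroups}
Let $T$ be a finite product of complete Noetherian local rings satisfying \ref{T:S2}, \ref{T:prime} and \ref{T:card}, and let $H$ be a subgroup of $\Cl(T)$. There is a Noetherian normal semilocal domain $R$, with completion $T$, such that $\Cl(R)\to\Cl(T)$ is an isomorphism onto $H$.
\end{teor}
\begin{proof}
By \ref{T:prime}, $Q(T)$ contains the quotient field $F_0$ of the prime ring of $T$. Let $\DD_0$ be the set of the divisors $\dv(\ell)$, where $\ell$ ranges over the prime numbers that are nonzero and not invertible in $T$. Then $(F_0,\DD_0)$ is an admissible pair of countable size.

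Consider the following operations on an admissible pair $(F,\DD)$ of size less than $\kappa$. Each of them produces an extension of the same size.
\begin{itemize}
\item For $t\in T$: adjoin an element of $t+\NN^2$, by Proposition \ref{prop:adjoin} with all $a_D=1$ and all $b_D=0$.
\item For a finite sequence $c,x_1,\ldots,x_m$ in $T$ with $c\in(x_1,\ldots,x_m)T$: apply Lemma \ref{lemma:close} if all its terms lie in $F$, and do nothing otherwise.
\item For $h\in H\setminus\{0\}$: apply Lemma \ref{lemma:class}.
\end{itemize}
Since $T$ is Noetherian, $|\Div(T)|\leq\kappa$, and so there are $\kappa$ operations. Arrange them in a sequence indexed by the ordinals $\alpha<\kappa$ in which each one appears $\kappa$ times. Define $(F_{\alpha+1},\DD_{\alpha+1})$ by applying the $\alpha$-th operation to $(F_\alpha,\DD_\alpha)$, and take unions at limit ordinals. By induction, the size of $(F_\alpha,\DD_\alpha)$ is at most $\max\{\aleph_0,|\alpha|\}<\kappa$, so the process can always continue. Let $(F,\DD)$ be the union of all these pairs, and set $R:=F\cap T$.

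By \eqref{eq:intersection}, $R$ is an intersection of valuation rings of $F$, and so it is a normal domain. The operations of the first kind make $R\to T/\NN^2$ surjective. A finite sequence of elements of $R$ lies in some $F_\alpha$, and every operation is performed again after step $\alpha$. Therefore
\begin{equation}\label{eq:contracted}
IT\cap R=I\quad\text{for every finitely generated ideal }I\text{ of }R.
\end{equation}

These two properties imply that $R$ is Noetherian with completion $T$; we recall the argument (compare \cite[Proposition 1]{heitmann94}). By \eqref{eq:contracted}, every ascending chain of finitely generated ideals of $R$ is stationary, so $R$ is Noetherian. Let $\n:=\NN\cap R$. An element of $R$ that is invertible in $T$ is invertible in $R$, and $R/\n=T/\NN$ is a finite product of fields; hence $R$ is semilocal with Jacobson radical $\n$. Since $\NN=\n+\NN^2$, Nakayama's lemma gives $\NN=\n T$. Thus $\NN^m\cap R=\n^m$ by \eqref{eq:contracted}, and
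\begin{equation*}
\NN^m=\n^m(R+\NN)\subseteq R+\NN^{m+1}
\end{equation*}
for all $m\geq 1$. It follows that $R/\n^m\to T/\NN^m$ is an isomorphism for every $m$.

By Lemma \ref{lemma:injective}, it remains to find the image of $\Cl(R)$. If $h\in H$ is nonzero, the corresponding operation provides $u,u'\in R$ such that $\dv_T((u,u')R)$ has class $h$. So the image contains $H$.

Conversely, let $\p$ be a prime of $R$ of height $1$, and let $\pi\in R$ generate $\p R_\p$. For $P\in X^1(T)$, we have $\p T_P=\pi T_P$ if $P\cap R=\p$, and $\p T_P=T_P$ otherwise. Thus $\dv_T(\p)$ is the part of $\dv(\pi)=\sum_Dv_D(\pi)D$ supported on the primes over $\p$. But all primes in the support of a given $D\in\DD$ have the same contraction to $R$, namely the center of $V_D$. Hence $\dv_T(\p)$ is the sum of the divisors $v_D(\pi)D$ such that $V_D$ has center $\p$, and its class lies in $H$. Since the primes of height $1$ generate $\Cl(R)$, the image is exactly $H$.
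\end{proof}

In particular, the question of Srinivas has the following answer when all Noetherian rings are allowed.

\begin{cor}
Let $T$ be a complete Noetherian normal local domain of dimension at least $2$ with residue field $\mathbb{C}$. Every subgroup of $\Cl(T)$ is the class group of a Noetherian normal local domain with completion $T$.
\end{cor}
\begin{proof}
We have $|T|=|\mathbb{C}|^{\aleph_0}=|\mathbb{C}|$, so Theorem \ref{teor:subgroups} applies.
\end{proof}

\section{The classification}\label{sect:classification}
We now need complete rings whose class groups are as large as Theorem \ref{teor:bound} allows. We obtain them by gluing two copies of a regular surface along a nonreduced curve; similar computations for unions of surfaces appear in \cite{hartshorne}.

\begin{prop}\label{prop:big}
Let $p$ be a prime number or $0$, let $r\geq1$, and let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$. There is a complete Cohen--Macaulay local ring $T$ of dimension $2$, torsion-free over $\Z$, such that:
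\begin{enumerate}[(a)]
\item $T$ and its residue field have cardinality $\kappa$, and the residue field has characteristic $p$;
\item $\Cl(T)$ contains a divisible group $E$ with $r_0(E)=\kappa$, with $r_\ell(E)=r$ for all $\ell\neq p$, and with $r_p(E)=\kappa$ if $p>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $k$ be an algebraically closed field of characteristic $p$ and cardinality $\kappa$. Let $W$ be the ring of Witt vectors of $k$ if $p>0$, and the ring of power series in one variable over $k$ if $p=0$. Let $\pi$ be a uniformizer of $W$ and $K$ its quotient field. We view $k^\times$ as a subgroup of $W^\times$, through the Teichm\"uller representatives or the constants respectively. Set
\begin{equation*}
A:=W[[x]],\qquad g:=(x-\pi)(x-\pi^2)\cdots(x-\pi^r),\qquad f:=x^2g,
\end{equation*}
and define
\begin{equation*}
T:=\{(a,b)\in A\times A\mid a\equiv b\bmod f\}\simeq A[z]/(z^2-fz).
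\end{equation*}
This is a complete local ring with residue field $k$, and it is free of rank $2$ over $A$. Hence it is Cohen--Macaulay of dimension $2$ and torsion-free over $\Z$, and $|T|=\kappa^{\aleph_0}=\kappa$.

The primes in $X^1(T)$ are those lying over the primes $\p\in X^1(A)$. If $f\notin\p$, then $T\otimes_AA_\p=A_\p\times A_\p$. If $f\in\p$, there is only one prime $P$ over $\p$, and $T_P$ consists of the pairs of elements of $A_\p$ that are congruent modulo $f$.

Let $B$ be the localization of $A$ at the complement of the union of the $r+1$ primes of height $1$ containing $f$. For $e\in B^\times$, let $\Delta(e)$ be the divisor of $T$ with local equation $(e,1)$ at the primes containing $f$, and $1$ elsewhere. Then $\Delta$ is a homomorphism. We have $\Delta(e)=0$ if $e\equiv1\bmod fB$, and $\Delta(e)=\dv((e,1))$ if $e\in A^\times$. Conversely, suppose that $\Delta(e)=\dv((a,b))$, with $a,b$ in the quotient field of $A$. Then $a$ and $b$ are units in $A_\p$ for every $\p\in X^1(A)$, so $a,b\in A^\times$. At the primes containing $f$, the pair $(a/e,b)$ is a unit of $T_P$, and thus $e\equiv a/b\bmod fB$. Since $B^\times\to(B/fB)^\times$ is surjective, $\Delta$ induces an injection
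\begin{equation*}
(B/fB)^\times/\operatorname{im}(A^\times)\hookrightarrow\Cl(T).
\end{equation*}

By the Chinese remainder theorem, $B/fB\simeq K[x]/(x^2)\times K^r$, and the image of $a\in A$ is $(a(0)+a'(0)x,\,a(\pi),\ldots,a(\pi^r))$. Consider the homomorphism
\begin{equation*}
\begin{aligned}
K\times(k^\times)^r & \longrightarrow(B/fB)^\times/\operatorname{im}(A^\times)\\
(c,\tau_1,\ldots,\tau_r) & \longmapsto(1+cx,\tau_1,\ldots,\tau_r),
\end{aligned}
\end{equation*}
where $K$ is viewed as an additive group. Suppose that $(1+cx,\tau_1,\ldots,\tau_r)$ is the image of $a\in A^\times$. Then $a(0)=1$, so $\tau_i=a(\pi^i)\equiv1\bmod\pi$, and therefore $\tau_i=1$ for all $i$. It follows that $a=1+xgb$ for some $b\in A$, and $c=g(0)b(0)\in g(0)W$. Every element of $g(0)W$ arises in this way, so the kernel is $g(0)W\times\{1\}$. Hence $\Cl(T)$ contains a copy of
\begin{equation*}
E:=K/W\times(k^\times)^r.
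\end{equation*}

The group $k^\times$ is divisible; it has $r_0=\kappa$ (as $\kappa$ is uncountable), $r_\ell=1$ for $\ell\neq p$, and no $p$-torsion if $p>0$. If $p=0$, then $K/W$ is a $\Q$-vector space of cardinality $\kappa$. If $p>0$, it is a divisible $p$-group with $(K/W)[p]\simeq k$, which has dimension $\kappa$ over $\F_p$. So $E$ has the stated invariants.
\end{proof}

\begin{teor}\label{teor:main}
Let $G$ be an abelian group, let $n\geq1$, and let each of $p_1,\ldots,p_n$ be a prime number or $0$. The following are equivalent:
\begin{enumerate}[(i)]
\item\label{main:any} $G\simeq\Cl(R)$ for a Noetherian normal domain $R$ with exactly $n$ maximal ideals, whose residue fields have characteristics $p_1,\ldots,p_n$;
\item\label{main:two} there is a domain as in \ref{main:any} whose maximal ideals all have height $2$;
\item\label{main:rank} there is an integer $r$ such that $r_\ell(G)\leq r$ for all $\ell\notin\{p_1,\ldots,p_n\}$.
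\end{enumerate}
\end{teor}
\begin{proof}
\ref{main:two} $\Longrightarrow$ \ref{main:any} is obvious.

\ref{main:any} $\Longrightarrow$ \ref{main:rank}. Let $\m_1,\ldots,\m_n$ be the maximal ideals of $R$. The kernel of $\Cl(R)\to\bigoplus_i\Cl(R_{\m_i})$ is $\Pic(R)$, which is trivial because $R$ is semilocal. Now apply Theorem \ref{teor:bound} to each $R_{\m_i}$.

\ref{main:rank} $\Longrightarrow$ \ref{main:two}. We can suppose $r\geq1$. Let $\kappa:=2^{\max\{\aleph_0,|G|\}}$, so that $\kappa^{\aleph_0}=\kappa$. Let $T_i$ and $E_i\subseteq\Cl(T_i)$ be given by Proposition \ref{prop:big} for $p_i$, $r$ and $\kappa$. The ring $T:=T_1\times\cdots\times T_n$ satisfies \ref{T:S2}, \ref{T:prime} and \ref{T:card}, and $\Cl(T)$ contains the divisible group $E:=E_1\oplus\cdots\oplus E_n$. We have $r_0(G)\leq r_0(E)$ and $r_\ell(G)\leq r_\ell(E)$ for every $\ell$. By Section \ref{sect:groups}, $G$ is isomorphic to a subgroup $H$ of $\Cl(T)$. Theorem \ref{teor:subgroups} gives a Noetherian normal semilocal domain $R$ with completion $T$ and class group $H$. The number of maximal ideals, their heights and their residue fields are the same for $R$ and for $T$.
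\end{proof}

\begin{cor}\label{cor:local}
Let $G$ be an abelian group and let $d\geq2$.
\begin{enumerate}[(a)]
\item $G$ is the class group of a Noetherian normal local domain of dimension $d$ if and only if there are a prime $p$ and an integer $r$ such that $r_\ell(G)\leq r$ for all $\ell\neq p$.
\item $G$ is the class group of such a domain containing $\Q$ if and only if there is an integer $r$ such that $r_\ell(G)\leq r$ for all $\ell$.
\end{enumerate}
\end{cor}
\begin{proof}
The necessity of the conditions, and their sufficiency for $d=2$, follow from the case $n=1$ of Theorem \ref{teor:main}. If $(R,\m)$ is a Noetherian normal local domain, so is $R':=R[X]_{(\m,X)}$, and $\dim(R')=\dim(R)+1$. The map $\Cl(R)\simeq\Cl(R[X])\to\Cl(R')$ is surjective because $R'$ is a localization of $R[X]$, and it is injective because $R'$ is faithfully flat over the local ring $R$. The claim follows by induction on $d$.
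\end{proof}

\begin{ex}
Every finitely generated abelian group, every torsion-free abelian group and every abelian $p$-group, of any cardinality, is the class group of a two-dimensional Noetherian normal local domain. So is $\Q/\Z$.

The direct sum of countably many copies of $\Z/6$ is not the class group of any Noetherian normal local domain, but it is the class group of a Noetherian normal domain with two maximal ideals. The group $\bigoplus_\ell(\Z/\ell)^\ell$, whose primary components are all finite, is not the class group of any Noetherian normal semilocal domain.
\end{ex}

The domains constructed in the proof of Theorem \ref{teor:main} have characteristic $0$. They are not excellent, since their completions are not normal. We therefore leave the following open.

\medskip

\noindent\textbf{Question.} Which abelian groups are class groups of excellent normal local domains? Which are class groups of Noetherian normal local domains containing $\F_p$?

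\begin{thebibliography}{99}
\bibitem{brevik} J. Brevik and S. Nollet, \emph{Srinivas' question for rational double points}, Michigan Math. J. \textbf{64} (2015), 155--168.

\bibitem{chouinard} L. G. Chouinard II, \emph{Krull semigroups and divisor class groups}, Canad. J. Math. \textbf{33} (1981), 1459--1468.

\bibitem{claborn} L. Claborn, \emph{Every abelian group is a class group}, Pacific J. Math. \textbf{18} (1966), 219--222.

\bibitem{fossum} R. M. Fossum, \emph{The Divisor Class Group of a Krull Domain}, Ergeb. Math. Grenzgeb. 74, Springer, 1973.

\bibitem{fuchs} L. Fuchs, \emph{Infinite Abelian Groups}, Vol. I, Academic Press, 1970.

\bibitem{sga1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{sga2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

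\bibitem{hartshorne} R. Hartshorne, \emph{Generalized divisors on Gorenstein schemes}, $K$-Theory \textbf{8} (1994), 287--339.

\bibitem{heitmann93} R. C. Heitmann, \emph{Characterization of completions of unique factorization domains}, Trans. Amer. Math. Soc. \textbf{337} (1993), 379--387.

\bibitem{heitmann94} R. C. Heitmann, \emph{Completions of local rings with an isolated singularity}, J. Algebra \textbf{163} (1994), 538--567.

\bibitem{ilo} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

\bibitem{leedham} C. R. Leedham-Green, \emph{The class group of Dedekind domains}, Trans. Amer. Math. Soc. \textbf{163} (1972), 493--500.

\bibitem{lipman69} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

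\bibitem{lipman78} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem{matsumura} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{mumford} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem{srinivas} V. Srinivas, \emph{Some geometric methods in commutative algebra}, in: Computational Commutative Algebra and Combinatorics (Osaka, 1999), Adv. Stud. Pure Math. 33, Math. Soc. Japan, 2002, 231--276.
\end{thebibliography}

\end{document}
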